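# The Reliability Function of Physically Degraded Broadcast Channels for Variable Length Block Codes with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transmission of independent messages to $K$ receivers is considered for variable length block codes with feedback, on discrete memoryless broadcast channels with positive marginal transition probabilities. For physically degraded channels, the reliability function is determined in single-letter form for every $K$, on the whole capacity region. For two receivers, the entire region of achievable rates and individual error exponents is determined; this region need not be convex. The inner bounds use codes in which some receivers verify their decisions while others are still receiving data. The outer bounds are obtained by conditioning on the times at which the posterior probabilities of the transmitted messages first exceed one half. For channels that are not degraded, inner and outer bounds of Burnashev's linear form are established. They coincide when the receivers have the same marginal channel.

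## I. Introduction

When a transmitter with noiseless feedback serves one receiver and the decoding time may be random, the trade-off between rate and reliability is known exactly. Burnashev [1] proved that the best error exponent at rate $R$ is

$$E(R)=D\,(1-R/C),\tag{1}$$

where $C$ is the capacity and $D$ is the largest divergence between two rows of the channel. Yamamoto and Itoh [2] attained (1) with two phases. The message is sent in the first, and the receiver's tentative decision is accepted or rejected in the second.

A transmitter often has several receivers, however, each waiting for a message of its own. These receivers need not reach their tentative decisions together, so a signal that carries data to one of them can serve another as a confirmation. Moreover, a rejection meant for one receiver destroys the data of the others, and the best rejection letter differs from receiver to receiver. The counterpart of (1) has to account for all of these effects.

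The natural setting for this question is the physically degraded broadcast channel. Its capacity region was found by Cover [3], Bergmans [4] and Gallager [5], and El Gamal [6] showed that feedback does not enlarge it. For general broadcast channels feedback can enlarge the capacity region, and no single-letter description is known; see [7].

The closest earlier work is that of Truong and Tan [8]. They considered a single message wanted by all receivers, and showed that on degraded channels its reliability function is (1) for the weakest receiver. For independent messages, Musy [9] studied the rates of variable length codes. Cao and Tan [10] found error and erasure exponents of random superposition codes without feedback. For multiple access channels with feedback, Heidari, Anastasopoulos and Pradhan [11] derived bounds that meet for certain channels, and observed that two phases do not always suffice there. To our knowledge, the variable length reliability function of broadcast channels with independent messages has remained open.

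We obtain three results.

- For physically degraded channels with any number of receivers, we determine the reliability function at all rates. The optimal scheme has $K+1$ phases. For binary symmetric channels of unequal noise levels, the two-phase scheme is strictly suboptimal throughout the interior of the capacity region.
- For two receivers, we determine all achievable combinations of two rates and two error exponents. Part of this region is attained by letting the stronger receiver decode the other message ahead of time, in order to predict its own channel outputs.
- For arbitrary broadcast channels, we bound the reliability function from both sides in terms of the feedback capacity region. The bounds meet for receivers with equal marginal channels, whatever the dependence between their noises.

The proofs use several known techniques. Treating data as an implicit confirmation is due to Kudryashov [12]. Nakiboğlu, Gorantla, Zheng and Coleman [13] proved that it is optimal for bit-wise unequal error protection, which is essentially our problem when all receivers see the same output. We use their letter-by-letter bound on the divergence gathered after a posterior probability crosses a threshold; it refines the argument of Berlin et al. [14]. Conditioning on correct decoding is a strong converse technique of Gu and Effros [15], developed further in [16], [17]. Block Markov superposition coding is due to Cover and El Gamal [18].

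Section II describes the model, and Section III states the problem and the results. Section IV presents the inner bounds and Section V the outer bounds. Section VI discusses what remains open. The proofs are collected in the Appendix.

## II. Preliminaries

All alphabets are finite and all logarithms are natural. We write $h$ for the binary entropy function and $a*p=a(1-p)+(1-a)p$.

Words of length $m$ are *typical* for a tuple of random variables if every entry of their joint empirical distribution is within $m^{-1/3}$ of the corresponding probability. Independent samples are typical with probability tending to one. We use three standard facts [19], in which the $o(m)$ terms are uniform over the fixed words.

- **(F1)** If $y^m$ is generated from a fixed word $a^m$ by a memoryless channel $Q$ with positive entries, then $(a^m,y^m)$ is typical for $(A,Y)$ with probability at most $\exp\{-m\sum_aP_A(a)D(P_{Y|A=a}\|Q(\cdot|a))+o(m)\}$.
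- **(F2)** If $b^m$ is generated from $a^m$ by the memoryless channel $P_{B|A}$, then for fixed $a^m$ and $y^m$ the three words are typical for $(A,B,Y)$ with probability at most $\exp\{-mI(B;Y|A)+o(m)\}$.
- **(F3)** At any rate below the capacity of a discrete memoryless channel, there are codes whose maximum error probability decays exponentially with their length.

### A. Channel Model

A memoryless broadcast channel $W(y_1,\dots,y_K|x)$ has input alphabet $\mathcal X$, output alphabets $\mathcal Y_j$, and marginal channels $W_j(y|x)$. We assume throughout that each $W_j$ has positive capacity $C_j$, and that

$$\lambda\triangleq\min_{j,x,y}W_j(y|x)>0.$$

As in [8], positivity makes the following constants finite:

$$D_j\triangleq\max_{x,x'}D\big(W_j(\cdot|x)\,\|\,W_j(\cdot|x')\big),\qquad D^*\triangleq\max_jD_j .$$

The channel is *physically degraded*, or *degraded* for short, if $X-Y_1-Y_2-\cdots-Y_K$ is a Markov chain. Thus receiver 1 is the strongest.

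The output of receiver $j$ at time $t$ is $Y_{j,t}$, and its first $t$ outputs are $Y_j^t$. The outputs of all receivers are denoted by $\mathbf Y_t$ and $\mathbf Y^t$. In single-letter expressions, the outputs are generated from $X$ by $W$, conditionally independently of any auxiliary variables.

### B. Variable Length Block Codes

The messages $M=(M_1,\dots,M_K)$ are independent and uniform on finite sets $\mathcal M_j$, with $|\mathcal M_j|\ge2$. A code consists of the following.

- An *encoder* determines $X_t$, for every $t\ge1$, as a function of $G_t\triangleq(M,\mathbf Y^{t-1})$.
- Receiver $j$ has a *decoding time* $T_j$, which is a stopping time for its own outputs.
- Receiver $j$ has a *decision* $\widehat M_j$, which is a function of $Y_j^{T_j}$.

The channel is occupied until $T=\max_jT_j$. As in [8], the length of the code is $N=\mathbb E[T]$, which we take to be finite. The error probabilities are $P_{e,j}=\mathbb P[\widehat M_j\ne M_j]$.

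### C. Reliable Sequences and the Capacity Region

A sequence of codes is *reliable* if $N\to\infty$ and $P_{e,j}\to0$ for every $j$.

Let $\mathcal C$ be the usual capacity region for fixed length codes with feedback. It is compact and convex, and it contains all sufficiently small nonnegative vectors. For $\mathbf R=(R_1,\dots,R_K)\ge0$, let

$$\gamma(\mathbf R)\triangleq\min\{\gamma\ge0:\mathbf R\in\gamma\,\mathcal C\}.$$

This function is continuous, convex and nondecreasing. It takes the place of $R/C$ in (1).

For a degraded channel with $K=2$, the region $\mathcal C$ consists of the pairs satisfying $R_1\le I(X;Y_1|U)$ and $R_2\le I(U;Y_2)$ for some $(U,X)$ [4]–[6].

## III. Problem Statement and Main Results

### A. Problem Statement

**Definition 1.** A nonnegative vector $(\mathbf R,\mathbf E)$ is *achievable* if some reliable sequence satisfies, for every $j$,

$$\liminf\frac{\ln|\mathcal M_j|}{N}\ge R_j,\qquad \liminf\frac{-\ln P_{e,j}}{N}\ge E_j .$$

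For $\mathbf R\in\mathcal C$, the *reliability function* $E(\mathbf R)$ is the supremum of the numbers $E$ for which $(\mathbf R,(E,\dots,E))$ is achievable.

Equivalently, $E(\mathbf R)$ is the best exponent of the probability that at least one receiver errs. By a diagonal argument, the set of achievable vectors is closed.

### B. Main Results

The results involve mutual informations and one further quantity.

**Definition 2.** For a distribution $\nu$ on $\mathcal Y_j$ and a pair $(A,X)$, let

$$\varphi_j(\nu)\triangleq\max_xD\big(\nu\,\|\,W_j(\cdot|x)\big),\qquad J_j(X|A)\triangleq\sum_aP_A(a)\,\varphi_j(P_{Y_j|A=a}).$$

A receiver that knows $A$ expects outputs with distribution $P_{Y_j|A}$. Then $J_j(X|A)$ is the exponent with which the transmitter can make it notice a departure from them. For a single channel, the function $J(R)$ of [13] is the maximum of this quantity subject to $I(X;Y|A)\ge R$.

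Below, a superscript $(k)$ means that a quantity is evaluated under a distribution $P^{(k)}$.

**Definition 3.** The region $\mathcal R$ consists of the nonnegative vectors $(\mathbf R,\mathbf E)$ such that, for every $j$,

$$R_j\le\sum_{k=j}^{K}\eta_k\,I^{(k)}(U_j;Y_j|U_{j+1}),\qquad E_j\le\sum_{k=0}^{j-1}\eta_k\,J_j^{(k)}(X|U_{k+1}).\tag{2}$$

Here $(\eta_0,\dots,\eta_K)$ is some probability vector, and each $P^{(k)}$ is the distribution of some Markov chain $U_{k+1}-U_k-\cdots-U_1$ with $U_1=X$.

**Definition 4.** For $K=2$, the region $\mathcal R'$ consists of the nonnegative vectors satisfying

$$\begin{aligned}
R_1&\le\eta_2I^{(2)}(X;Y_1|U),\\
R_2&\le\eta_2I^{(2)}(U;Y_2)+\eta_1I^{(1)}(X;Y_2),\\
R_2&\le\eta_2I^{(2)}(U;Y_1)+\eta_1I^{(1)}(X;Y_1|V),\\
E_1&\le\eta_1J_1^{(1)}(X|V)+\eta_0J_1^{(0)}(X|X),\\
E_2&\le\eta_0J_2^{(0)}(X|X)
\end{aligned}\tag{3}$$

for some probability vector $(\eta_0,\eta_1,\eta_2)$ and some distributions $P^{(2)}_{UX}$, $P^{(1)}_{VX}$ and $P^{(0)}_X$.

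**Lemma 1.**

(a) If $A-B-X$ is a Markov chain, then $J_j(X|A)\le J_j(X|B)\le J_j(X|X)\le D_j$.

(b) On a degraded channel, $J_i(X|A)\le J_j(X|A)$ for $i\ge j$.

(c) Auxiliary alphabets of size $(|\mathcal X|+2K)^K$ suffice in (2) and (3). Both regions are compact, and $\mathcal R$ is convex.

Lemma 1 is proved in Appendix A.

**Theorem 1.** On a degraded channel, every vector in $\mathcal R$ is achievable. A vector with $E_1\le E_2\le\dots\le E_K$ is achievable only if it lies in $\mathcal R$. In particular, for every $\mathbf R\in\mathcal C$,

$$E(\mathbf R)=\max\ \min_{1\le j\le K}\ \sum_{k=0}^{j-1}\eta_k\,J_j^{(k)}(X|U_{k+1}),$$

where the maximum is over all weights and chains that satisfy the rate constraints in (2). The function $E(\mathbf R)$ is concave.

With two receivers, the restriction on the exponents can be removed.

**Theorem 2.** On a degraded channel with $K=2$, the set of achievable vectors is $\mathcal R\cup\mathcal R'$.

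The next theorem does not assume degradedness.

**Theorem 3.** Let $D_*=\max_{P_X}\min_jJ_j(X|X)$. For every channel of Section II-A and every $\mathbf R\in\mathcal C$,

$$D_*\big(1-\gamma(\mathbf R)\big)\le E(\mathbf R)\le D^*\big(1-\gamma(\mathbf R)\big).\tag{4}$$

In particular, $E(\mathbf R)=D_1(1-\gamma(\mathbf R))$ whenever $W_1=\dots=W_K$.

The theorems are proved in Appendix H.

On a degraded channel $D_*=D_K$. The lower bound in (4) is then the exponent of a capacity achieving code followed by a control phase. For binary symmetric channels this can be compared explicitly with the optimum.

**Corollary 1.** Let the channel be degraded with $K=2$, and let $W_j$ be binary symmetric with crossover probability $p_j$, where $0<p_1<p_2<1/2$. Put $g_j(a)=h(a*p_j)-h(p_j)$. Then

$$E(\mathbf R)=\max\ \min\Big\{\eta_0D_1,\ \ \eta_0D_2+\eta_1\big[(1-b)D_2-g_2(b)\big]\Big\}.\tag{5}$$

The maximum is over probability vectors $(\eta_0,\eta_1,\eta_2)$ and $a,b\in[0,1/2]$ such that

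$$R_1\le\eta_2g_1(a)+\eta_1g_1(b),\qquad R_2\le\eta_2\big(C_2-g_2(a)\big).$$

Furthermore, $E(\mathbf R)>D_2(1-\gamma(\mathbf R))$ whenever $R_1>0$ and $\gamma(\mathbf R)<1$.

Corollary 1 is proved in Appendix I. We close the section with three examples.

*Both bounds in (4) can be attained on one channel.* For $R_1=0$, formula (5) gives the lower bound. For $R_2=0$ and $R_1$ close to $C_1$, the choice $\eta_2=0$, $\eta_1=R_1/C_1$, $b=1/2$ attains the upper bound. The gain over the two-phase scheme is then the factor $D_1/D_2$, which can be arbitrarily large.

*The region $\mathcal R'$ is needed.* On the same channel, take $\mathbf R=(0,C_2)$. In (2) this forces $\eta_2=1$ and $E_1=0$. In (3), let $\eta_1=1$, let $V$ be a uniform bit, and let $X$ be $V$ flipped with probability $b$, where $g_1(b)=C_2$. This gives $E_1=(1-b)D_1-C_2>0$, although the weaker receiver is served at its capacity.

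*The achievable set need not be convex.* Let $Y_1=Y_2$ be the output of a binary symmetric channel with capacity $C$, and let $R_1=R_2=C/2$. Uniform inputs with $\eta_2=\eta_1=1/2$ give an exponent pair $(0,e)$ with $e>0$. By symmetry, $(e,0)$ is also achievable. But (2) implies $R_1+R_2\le(1-\eta_0)C$, so that $\eta_0=0$ and $E_1=0$. By Theorem 1, the midpoint $(e/2,e/2)$ is not achievable.

## IV. Achievability

We separate the design of a code for ordinary operation from the handling of wrong decisions.

(a) Section IV-A converts a fixed length code with consistency tests into a variable length code. This step applies to any broadcast channel.

(b) Section IV-B describes fixed length codes in which weaker receivers finish first.

(c) Section IV-C describes fixed length codes in which the stronger of two receivers finishes first.

### A. Monitored Codes and Rejection

**Definition 5.** A *monitored sequence* is a sequence of fixed length feedback encoders, indexed by $n$ and of length $n+o(n)$, with the following structure. Time is divided into consecutive blocks $0,1,\dots,L$. Each block $b\ge1$ has length $n\ell_b+o(n)$, where $\ell_b>0$.

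- At the end of a block $b_j$, receiver $j$ forms a tentative decision $\widetilde M_j$ from its outputs so far.
- Before each block $b>b_j$, it computes a *reference word* from its past outputs. It *passes* the block if the reference word and its outputs in the block are typical for $(A,Y_j)$. Here $(A,X)$ is a pair assigned to $(j,b)$, and we put $d_{j,b}=J_j(X|A)$.
- With probability tending to one, all tentative decisions are correct and all tests are passed.

The numbers $L$, $\ell_b$, $b_j$ and the assigned pairs do not depend on $n$.

Several receivers may hold wrong decisions at once, and no single input need be a good rejection for all of them. The transmitter therefore rejects them in turn, each time addressing the one with the largest $d_{j,b}$. If that receiver fails to notice, an event has occurred that is rare enough for all of them. If it does notice, the transmitter learns this through the feedback and moves on. Hence at most $K-1$ blocks are lost.

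**Lemma 2.** If a monitored sequence satisfies $\liminf n^{-1}\ln|\mathcal M_j|\ge R_j$ for all $j$, then $(\mathbf R,\mathbf E)$ is achievable, where

$$E_j=\max\Big\{0,\ \sum_{b>b_j}\ell_b\,d_{j,b}-(K-1)D^*\max_{b\ge1}\ell_b\Big\}.$$

The proof is in Appendix B.

### B. Weaker Receivers First

The code has phases $K,K-1,\dots,0$, in that order, and phase $k$ occupies a fraction $\eta_k$ of the time. In phase $k$, a superposition code carries data to receivers $1,\dots,k$. It is built on a word of $U_{k+1}$ symbols that everyone knows. Receivers $k+1,\dots,K$ have already formed their tentative decisions, and they use this word as their reference.

**Lemma 3.** On a degraded channel, every vector in $\mathcal R$ is achievable.

The proof is in Appendix C.

### C. The Stronger Receiver First

If receiver 1 finishes first, its reference need not be fixed in advance, because it can decode $M_2$ faster than receiver 2 can. We superimpose each block on a word of $V$ symbols determined by the part of $M_2$ that receiver 1 already knows. This word is the reference for receiver 1, and it still carries information to receiver 2.

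**Lemma 4.** On a degraded channel with $K=2$, every vector in $\mathcal R'$ is achievable.

The proof is in Appendix D.

## V. Converse

The converses in [13], [14] bound the expected durations of phases. Here the order in which the receivers finish may be random, and averaging over that order would lead to a convex hull. By the last example of Section III, the convex hull can be too large. We instead condition on an event on which all phase boundaries are fixed. This event has only polynomially small probability, so the conditioning hardly changes the channel.

### A. Crossing Times

Let $\pi_{j,t}(m)=\mathbb P[M_j=m\,|\,Y_j^t]$, and define

$$S_j\triangleq\min\{t:\pi_{j,t}(M_j)>1/2\},\qquad \mathcal G_j\triangleq\{\widehat M_j=M_j,\ S_j\le T_j\},$$

with $\min\emptyset=\infty$. Since $|\mathcal M_j|\ge2$, we have $S_j\ge1$. The transmitter can recognize the time $S_j$. On $\{S_j=s\}$, the message $M_j$ equals its maximum a posteriori estimate from $Y_j^s$.

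Put $\xi=\pi_{j,T_j}(\widehat M_j)$. Then

$$\mathbb P[\widehat M_j=M_j,\ S_j>T_j]\le\mathbb E\big[\xi\,\mathbf 1\{\xi\le1/2\}\big]\le\mathbb E[1-\xi]=P_{e,j}.$$

Consequently,

$$\mathbb P[\mathcal G_j]\ge1-2P_{e,j}.\tag{6}$$

### B. Error Probability and Information after Conditioning

Fix a code, an integer $n$, and an event $\mathcal E$ of positive probability that is determined by $(M,\mathbf Y^n)$. Let

$$\widetilde{\mathbb P}=\mathbb P[\,\cdot\,|\mathcal E],\qquad \Delta=-\ln\mathbb P[\mathcal E].$$

Extend $\widetilde{\mathbb P}$ by a fresh output $\overline{\mathbf Y}_t$, generated from $X_t$ by $W$, for each $t\le n$. Write $Z_{j,t}=(Y_{j,t},\dots,Y_{K,t})$.

In the next lemma, $H$, $I$ and $J_j$ are evaluated under $\widetilde{\mathbb P}$, while $P_{e,j}$ is the error probability of the original code.

**Lemma 5.** For every $\theta>0$ there is a constant $c$, depending only on $\theta$ and $W$, with the following properties.

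(a) If $\mathcal E\subseteq\mathcal G_j\cap\{S_j=s,\ T_j\le n\}$, then

$$-\ln P_{e,j}\le\sum_{t=s+1}^nJ_j(X_t|Y_j^{t-1})+\theta(n-s)+c(1+\Delta).$$

(b) Suppose the channel is degraded and $A_t,B_t$ are functions of $G_t$. For every $\mathcal I\subseteq\{1,\dots,n\}$,

$$\sum_{t\in\mathcal I}I(B_t;Z_{j,t}|A_t)\le\sum_{t\in\mathcal I}I(B_t;\overline Y_{j,t}|A_t)+\theta|\mathcal I|+c\Delta.$$

(c) $H(M_j|M_{j+1},\dots,M_K)\ge\ln|\mathcal M_j|-\Delta$.

The proof is in Appendix E.

### C. Converse for Degraded Channels

We apply Lemma 5 to an event that fixes all crossing times, and on which $T$ is not much larger than $N$. Before its crossing time, a receiver must collect enough mutual information. After it, the receiver must collect enough of the quantity $J_j$. Both requirements can be expressed with the same auxiliary variables.

**Lemma 6.** Let $(\mathbf R,\mathbf E)$ be achievable on a degraded channel.

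(a) If $E_1\le\dots\le E_K$, then $(\mathbf R,\mathbf E)\in\mathcal R$.

(b) If $K=2$, then $(\mathbf R,\mathbf E)\in\mathcal R\cup\mathcal R'$.

The proof is in Appendix F.

### D. Converse for Arbitrary Channels

If all exponents are at least $E$, Lemma 5(a) forces every crossing time to precede $T$ by about $NE/D^*$. A transmitter that abandons the code at the last crossing time therefore communicates faster. The resulting rates must still lie in $\mathcal C$.

**Lemma 7.** If $(\mathbf R,(E,\dots,E))$ is achievable, then $\gamma(\mathbf R)\le1-E/D^*$.

The proof is in Appendix G.

## VI. Conclusions

We have determined the variable length reliability function of physically degraded broadcast channels with independent messages, and the full region of rates and exponents for two receivers. For a common exponent, it is optimal to finish the receivers from the weakest to the strongest. Feedback is needed only for rejecting wrong tentative decisions, and conflicts between rejections cost nothing in the exponent.

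Some cases are not settled. For $K\ge3$, we have only an inner bound for exponent vectors that are not ordered as in Theorem 1. For general channels with unequal marginals, the two sides of (4) can differ. We have also not treated zero marginal transition probabilities, or separate constraints on the $\mathbb E[T_j]$.

## Appendix

### A. Proof of Lemma 1

The function $\varphi_j$ is continuous and convex, being a maximum of finitely many such functions. Jensen's inequality gives (a). The data processing inequality for divergence gives (b).

For (c), consider a chain with $k\ge1$. Replace $U_j$ by $(U_j,\dots,U_{k+1})$ for $j\ge2$. By the Markov property, the terms in (2) do not change. The values of the auxiliary variables now form a rooted tree, whose first level consists of the values of $U_{k+1}$.

Write each mutual information as $H(Y_j|U_{j+1})-H(Y_j|U_j)$. The term $H(Y_1|X)$ depends only on $P_X$. There are at most $2K$ other entropy and $J$ terms. Each is an average, over one level of the tree, of a function of the conditional distribution of $X$.

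Proceed from the root downwards. At each node, associate with every child its conditional distribution of $X$ and its conditional contributions to the terms at its level or below. These vectors lie in an affine space of dimension at most $|\mathcal X|-1+2K$. By Carathéodory's theorem, the children can be reweighted so that at most $|\mathcal X|+2K$ remain and the average vector is unchanged. This preserves all the terms.

The tree has at most $K$ levels below the root, which gives the cardinality bound. The same argument, with one level, applies to $U$ and to $V$ in (3). Compactness follows by continuity.

To mix two points of $\mathcal R$, mix their phase $k$ distributions in proportion to the time each contributes to that phase. For $k\ge1$, append the index of the point to $U_2,\dots,U_{k+1}$. For $k=0$, note that $J_j(X|X)$ is linear in $P_X$. ∎

### B. Proof of Lemma 2

*Encoding.* Call receiver $i$ *endangered* at the start of block $b$ if $b>b_i$, its tentative decision is wrong, and it has passed all its tests so far. Through the feedback, the transmitter knows the endangered receivers and their reference words.

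If no receiver is endangered, the original encoder is used in block $b$. Otherwise the *target* is the endangered receiver $i$ with the largest $d_{i,b}$, with ties broken by index. Let $(A,X)$ be the pair assigned to $(i,b)$. Wherever the target's reference word has the letter $a$, the transmitter sends a letter attaining the maximum in $\varphi_i(P_{Y_i|A=a})$. By (F1), conditionally on the messages and all earlier outputs, the target passes with probability at most

$$\exp\{-n\ell_bd_{i,b}+o(n)\}.\tag{7}$$

After block $L$, the transmitter always sends the messages again by time division, without using feedback. The tentative decisions of the original sequence are reliable, so $\ln|\mathcal M_j|=O(n)$. By (F3), there is a constant $c_0$ such that $c_0n$ channel uses give every receiver an error probability of at most $e^{-nD^*}$ in this retransmission.

*Decoding.* A receiver that has passed all its tests stops at the end of block $L$ and declares its tentative decision. Any other receiver waits for the retransmission and decodes from it alone.

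*Decoding time.* Consider a realization of the messages and outputs for which all tentative decisions are correct. No receiver is ever endangered, so this realization has the same probability under the original and the modified encoders. Hence, with probability tending to one, all receivers stop correctly after block $L$. It follows that $N=n+o(n)$ and $P_{e,j}\to0$.

*Error exponent.* Fix $j$. For $b>b_j$, let $\mathcal B_b$ be the event that $j$ is endangered at the start of block $b$ and the target passes that block. By (7) and the choice of the target, its conditional probability given the messages and the earlier outputs is at most $\exp\{-n\ell_bd_{j,b}+o(n)\}$.

Suppose receiver $j$ declares a wrong tentative decision. Then it is endangered at the start of every block $b>b_j$, and it passes all of them. Whenever $\mathcal B_b$ fails, a receiver other than $j$ fails its test and is never endangered again. Thus $\mathcal B_b$ fails for at most $K-1$ blocks. A union bound over the set of these blocks gives

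$$P_{e,j}\le e^{-nD^*}+2^L\exp\Big\{-n\sum_{b>b_j}\ell_bd_{j,b}+n(K-1)D^*\max_{b\ge1}\ell_b+o(n)\Big\}.$$

Since $\sum_{b>b_j}\ell_bd_{j,b}\le D^*$, the lemma follows. ∎

### C. Proof of Lemma 3

Fix the weights and chains in (2), a number $\epsilon\in(0,1)$, and an integer $B$.

Block 0 is a *preamble*. It delivers one bit to each receiver by $\lceil\sqrt n\rceil$ repetitions of one of two distinguishable letters. Its error probability vanishes, and it ensures that $|\mathcal M_j|\ge2$.

The phases $k=K,\dots,0$ with $\eta_k>0$ follow. Phase $k$ has $B$ blocks of length $m=\lfloor n\eta_k/B\rfloor$, each with an independent random codebook. To form a codebook, draw one word $u_{k+1}$ with independent letters from $P^{(k)}_{U_{k+1}}$. Then, for $i=k,\dots,1$, give every word $u_{i+1}$ a number

$$\big\lceil\exp\{m(1-\epsilon)I^{(k)}(U_i;Y_i|U_{i+1})\}\big\rceil$$

of descendants $u_i$, drawn independently through the memoryless channel $P^{(k)}_{U_i|U_{i+1}}$. A new part of $M_i$ selects the descendant at layer $i$. The selected word $u_1$ is transmitted.

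Receiver $j\le k$ decodes the layers $i=k,\dots,j$ in succession. At each layer it looks for the unique descendant that is typical together with its parent and the outputs. Degradedness gives

$$I^{(k)}(U_i;Y_j|U_{i+1})\ge I^{(k)}(U_i;Y_i|U_{i+1})\qquad\text{for }i\ge j.$$

By (F2) and the union bound, the decoding error probability vanishes on average over the codebooks. A layer with zero mutual information has one descendant and needs no decoding.

Receiver $j>k$ uses $u_{k+1}$ as its reference, with the assigned pair $(U_{k+1},X)$. On average over the codebooks, the reference letters and the outputs are independent samples of $(U_{k+1},Y_j)$. The test is therefore passed with probability tending to one.

Let $b_j$ be the last block before the phases $k<j$. The number of blocks is fixed, so some deterministic choice of codebooks gives a monitored sequence. Its rates are at least $(1-\epsilon)R_j$, and

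$$\sum_{b>b_j}\ell_bd_{j,b}=\sum_{k<j}\eta_kJ_j^{(k)}(X|U_{k+1}),\qquad \max_{b\ge1}\ell_b\le1/B.$$

Apply Lemma 2, and let $B\to\infty$ and $\epsilon\to0$. ∎

### D. Proof of Lemma 4

Let $(\mathbf R,\mathbf E)$ satisfy (3). If $\eta_1=0$, it lies in $\mathcal R$, so assume $\eta_1>0$. Put

$$\rho_0=\min\{R_2,\ \eta_2I^{(2)}(U;Y_1)\},\qquad\rho=R_2-\rho_0 .$$

The constraints on $R_2$, together with $I^{(2)}(U;Y_1)\ge I^{(2)}(U;Y_2)$, imply

$$\rho\le\eta_1I^{(1)}(X;Y_1|V),\qquad\rho\le\eta_1I^{(1)}(X;Y_2).\tag{8}$$

Fix $\epsilon\in(0,1)$ and an integer $B\ge2$. Apart from the preamble bits, $M_1$ is an index $m_1$ with $\lceil e^{n(1-\epsilon)R_1}\rceil$ values, and $M_2=(w_0,\dots,w_{B-1})$. The index $w_0$ has $\lceil e^{n(1-\epsilon)\rho_0}\rceil$ values, and each of the others has $\lceil e^{n(1-\epsilon)\rho/B}\rceil$ values. Let $w_B$ be a constant.

*Codebook.* Words are drawn letter by letter, independently given their parents.

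- Block 0 consists of the preamble and $\lfloor n\eta_2\rfloor$ further uses. Draw words $u(w_0)$ and descendants $x(w_0,m_1)$ according to $P^{(2)}$.
- Each block $b=1,\dots,B$ has length $\lfloor n\eta_1/B\rfloor$. Draw words $v_b(w_0,\dots,w_{b-1})$ and descendants $x_b(w_0,\dots,w_b)$ according to $P^{(1)}$.
- If $\eta_0>0$, there are $B$ more blocks, of length $\lfloor n\eta_0/B\rfloor$. Each carries one known word drawn from $P_X^{(0)}$. This word is the reference for both receivers, with the assigned pair $(X,X)$.

If $\eta_2=0$, then $R_1=\rho_0=0$, and the typicality conditions in block 0 are omitted below.

*Receiver 1.* It decodes $w_0$ and then $m_1$ from block 0, so $b_1=0$. In block $b\le B$ its reference is $v_b$, evaluated at the indices decoded so far, and the assigned pair is $(V,X)$. At the end of that block it decodes $w_b$. By (F2), the definition of $\rho_0$, the first line of (3) and the first inequality in (8), these decodings succeed with probability tending to one. So do the tests.

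*Receiver 2.* After block $b_2=B$, it looks for the unique tuple whose words $u,x_1,\dots,x_B$ are each typical with the corresponding outputs. The true tuple qualifies with probability tending to one.

Consider the wrong tuples that first differ from the true one at an index $b\ge1$. These exist only if $\rho>0$ and $b<B$. Their words $x_{b+1},\dots,x_B$ are independent of the outputs. By (F2), the probability that one of them qualifies is at most

$$\exp\Big\{-n\,\frac{B-b}{B}\big[\eta_1I^{(1)}(X;Y_2)-(1-\epsilon)\rho\big]+o(n)\Big\},$$

which vanishes by (8).

Wrong tuples that differ in $w_0$ exist only if $R_2>0$. All their words are independent of the outputs, so their contribution is at most

$$\exp\Big\{-n\big[\eta_2I^{(2)}(U;Y_2)+\eta_1I^{(1)}(X;Y_2)-(1-\epsilon)R_2\big]+o(n)\Big\},$$

which vanishes by (3).

Some deterministic choice of codebooks therefore gives a monitored sequence with rates $(1-\epsilon)R_1$ and $(1-\epsilon)(R_2-\rho/B)$. Its sums $\sum_{b>b_j}\ell_bd_{j,b}$ equal the last two right-hand sides in (3). Apply Lemma 2, and let $B\to\infty$ and $\epsilon\to0$. ∎

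### E. Proof of Lemma 5

Let $\delta_t=\widetilde{\mathbb E}\,D(\widetilde P_{\mathbf Y_t|G_t}\|W(\cdot|X_t))$. The divergence between $\widetilde{\mathbb P}$ and $\mathbb P$ on $(M,\mathbf Y^n)$ is $\Delta$. By the chain rule,

$$\Delta=\sum_{j=1}^K\big[\ln|\mathcal M_j|-H(M_j|M_{j+1},\dots,M_K)\big]+\sum_{t=1}^n\delta_t .$$

All terms are nonnegative. This proves (c) and shows that $\sum_t\delta_t\le\Delta$.

*Replacing outputs by fresh outputs.* Let $\psi$ be a continuous function of a distribution on the joint output alphabet. By uniform continuity, boundedness and Pinsker's inequality, there is a constant $c'=c'(\theta,\psi)$ such that

$$|\psi(\nu)-\psi(\nu')|\le\theta/2+c'D(\nu\|\nu')\qquad\text{for all }\nu,\nu'.$$

If $A_t$ is a function of $G_t$, joint convexity of divergence gives $\widetilde{\mathbb E}\,D(\widetilde P_{\mathbf Y_t|A_t}\|\widetilde P_{\overline{\mathbf Y}_t|A_t})\le\delta_t$. Hence

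$$\sum_{t\in\mathcal I}\Big|\widetilde{\mathbb E}\,\psi(\widetilde P_{\mathbf Y_t|A_t})-\widetilde{\mathbb E}\,\psi(\widetilde P_{\overline{\mathbf Y}_t|A_t})\Big|\le\frac{\theta}{2}|\mathcal I|+c'\Delta.\tag{9}$$

Apply (9) to $H(Z_{j,t}|A_t)$ and to $H(Z_{j,t}|A_t,B_t)$. On a degraded channel, $I(B_t;\overline Z_{j,t}|A_t)=I(B_t;\overline Y_{j,t}|A_t)$. This proves (b).

*Proof of (a).* Let $m^*(y^s)$ be a maximum a posteriori estimate of $M_j$ from $Y_j^s=y^s$, under $\mathbb P$. For $s\le t\le n$, define

$$\mu(y^t)=\mathbb P[Y_j^t=y^t,\ M_j\ne m^*(y^s)].$$

Let $\Gamma$ be the support of $Y_j^n$ under $\widetilde{\mathbb P}$. On observing any $y^n\in\Gamma$, receiver $j$ stops by time $n$ and declares $m^*(y^s)$. Therefore

$$P_{e,j}\ge\sum_{y^n\in\Gamma}\mu(y^n).\tag{10}$$

For $y^n\in\Gamma$, the posterior probability of $m^*(y^s)$ at time $s-1$ is at most $1/2$, because $S_j=s$ on $\mathcal E$. Every output letter has conditional probability at least $\lambda$. Thus

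$$\mu(y^s)\ge\frac\lambda2\,\mathbb P[Y_j^{s-1}=y^{s-1}]\ge\frac\lambda2\,\mathbb P[Y_j^s=y^s]\ge\frac\lambda2\,e^{-\Delta}\,\widetilde{\mathbb P}[Y_j^s=y^s].\tag{11}$$

For $t>s$, put $\mu(y_t|y^{t-1})=\mu(y^t)/\mu(y^{t-1})$. This is the distribution of $Y_{j,t}$ under $\mathbb P$, conditioned on an event determined by $G_t$. It is therefore a mixture of the rows of $W_j$. By convexity,

$$D\big(\nu\,\|\,\mu(\cdot|y^{t-1})\big)\le\varphi_j(\nu)\qquad\text{for every }\nu.\tag{12}$$

Jensen's inequality applied to (10), followed by (11) and (12), gives

$$-\ln P_{e,j}\le\widetilde{\mathbb E}\ln\frac{\widetilde P(Y_j^n)}{\mu(Y_j^n)}\le\Delta+\ln\frac2\lambda+\sum_{t=s+1}^n\widetilde{\mathbb E}\,\varphi_j\big(\widetilde P_{Y_{j,t}|Y_j^{t-1}}\big).$$

Finally, use (9) with $A_t=Y_j^{t-1}$, taking $\psi$ to be $\varphi_j$ of the $j$th marginal. With $\overline Y_{j,t}$ in place of $Y_{j,t}$, the summand is $J_j(X_t|Y_j^{t-1})$. ∎

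### F. Proof of Lemma 6

Take a reliable sequence achieving $(\mathbf R,\mathbf E)$. Fix $\epsilon>0$, and let $n=\lceil(1+\epsilon)N\rceil$. Markov's inequality gives $\mathbb P[T\le n]\ge\epsilon/(1+\epsilon)$. By (6), the probability of $\{T\le n\}\cap\bigcap_j\mathcal G_j$ is eventually bounded away from zero.

On this event, every $S_j$ lies in $\{1,\dots,n\}$. Hence, for each code, we can choose $s_1,\dots,s_K$ such that

$$\mathcal E=\{T\le n\}\cap\bigcap_j\big(\mathcal G_j\cap\{S_j=s_j\}\big)$$

has $\Delta=O(\ln n)$. Since $\theta$ is arbitrary, the error terms in Lemma 5 can be replaced by $o(n)$.

From now on, all information quantities are evaluated under $\widetilde{\mathbb P}$. Under this measure, $M_j$ is a function of $Y_j^{s_j}$.

*Part (a).* Let $\sigma_j=\max_{i\ge j}s_i$, with $\sigma_0=n$ and $\sigma_{K+1}=0$. Call the interval $(\sigma_{k+1},\sigma_k]$ phase $k$, and denote its length by $n\eta_k$. Define

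$$U_{j,t}=(M_j,\dots,M_K,Z_j^{t-1}),$$

and let $U_{K+1,t}$ be constant. Then $U_{j+1,t}$ is a function of $U_{j,t}$, and $U_{1,t}=G_t$ determines $X_t$.

Parts (c) and (b) of Lemma 5 give

$$\begin{aligned}
\ln|\mathcal M_j|-\Delta&\le I(M_j;Z_j^{\sigma_j}|M_{j+1},\dots,M_K)\\
&=\sum_{t\le\sigma_j}I(M_j;Z_{j,t}|M_{j+1},\dots,M_K,Z_j^{t-1})\\
&\le\sum_{t\le\sigma_j}I(U_{j,t};Z_{j,t}|U_{j+1,t})\\
&\le\sum_{k\ge j}\ \sum_{t\in\text{phase }k}I(U_{j,t};\overline Y_{j,t}|U_{j+1,t})+o(n).
\end{aligned}\tag{13}$$

For the exponent of receiver $j$, choose $i\ge j$ with $s_i=\sigma_j$. By hypothesis, $E_j\le E_i$. For $k<j$, the sequence $Y_i^{t-1}$ is a function of $U_{k+1,t}$. Lemma 5(a) and Lemma 1(a),(b) thus give

$$\begin{aligned}
NE_j\le NE_i&\le\sum_{t=\sigma_j+1}^nJ_i(X_t|Y_i^{t-1})+o(n)\\
&\le\sum_{k<j}\ \sum_{t\in\text{phase }k}J_j(X_t|U_{k+1,t})+o(n).
\end{aligned}\tag{14}$$

In the last lines of (13) and (14), replacing $U_{1,t}$ by $X_t$ changes nothing.

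For each nonempty phase $k$, let $\tau$ be uniform on that phase and independent of everything else. Set $U_1=X=X_\tau$, and $U_j=(\tau,U_{j,\tau})$ for $2\le j\le k+1$. These variables form a Markov chain as in Definition 3. The final sums in (13) and (14) equal $n$ times the right-hand sides of (2).

Thus each code yields a point of $\mathcal R$ whose coordinates are at least those of $(\mathbf R,\mathbf E)/(1+\epsilon)$, up to $o(1)$. By compactness, $(\mathbf R,\mathbf E)/(1+\epsilon)\in\mathcal R$. Now let $\epsilon\to0$.

*Part (b).* If a code has $s_1\ge s_2$, then $\sigma_j=s_j$. We can take $i=j$ in (14), so no ordering of the exponents is needed. Such a code yields a point of $\mathcal R$, as before.

If $s_1<s_2$, let phases $2,1,0$ be $(0,s_1]$, $(s_1,s_2]$ and $(s_2,n]$, with lengths $n\eta_2$, $n\eta_1$ and $n\eta_0$. Put $U_t=(M_2,\mathbf Y^{t-1})$ and $V_t=\mathbf Y^{t-1}$. The chain rule gives

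$$\begin{aligned}
H(M_1|M_2)&=I(M_1;\mathbf Y^{s_1}|M_2)=\sum_{t\le s_1}I(G_t;\mathbf Y_t|U_t),\\
H(M_2)&=I(M_2;Y_2^{s_2})\le\sum_{t\le s_1}I(U_t;Y_{2,t})+\sum_{s_1<t\le s_2}I(G_t;Y_{2,t}),\\
H(M_2)&=I(M_2;\mathbf Y^{s_2})\le\sum_{t\le s_1}I(U_t;\mathbf Y_t)+\sum_{s_1<t\le s_2}I(G_t;\mathbf Y_t|V_t).
\end{aligned}$$

Lemma 5(c) bounds the left-hand sides from below. By Lemma 5(b), at a cost of $o(n)$ we may replace $\mathbf Y_t$ by $\overline Y_{1,t}$ and $Y_{2,t}$ by $\overline Y_{2,t}$ on the right. After this replacement, $G_t$ may be replaced by $X_t$.

Lemma 5(a) and Lemma 1(a) give

$$\begin{aligned}
NE_1&\le\sum_{s_1<t\le s_2}J_1(X_t|V_t)+\sum_{s_2<t\le n}J_1(X_t|X_t)+o(n),\\
NE_2&\le\sum_{s_2<t\le n}J_2(X_t|X_t)+o(n).
\end{aligned}$$

In each phase, take an independent uniform time $\tau$ and set $X=X_\tau$. Set $U=(\tau,U_\tau)$ in phase 2 and $V=(\tau,V_\tau)$ in phase 1. The conditional mutual informations and the $J$ terms equal their time averages. The unconditional mutual informations are at least their time averages. We obtain the five inequalities (3) for $(\mathbf R,\mathbf E)/(1+\epsilon)$, up to $o(1)$.

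Each code therefore yields a suitable point of $\mathcal R\cup\mathcal R'$. This set is compact, and we conclude as in part (a). ∎

### G. Proof of Lemma 7

Take a reliable sequence achieving $(\mathbf R,(E,\dots,E))$. Choose $E'\in(0,E)$ if $E>0$, and $E'=0$ otherwise. Let $\ell=\lfloor NE'/D^*\rfloor$.

*The crossing times are early.* We claim that, for every $j$,

$$\mathbb P\big[\mathcal G_j\cap\{S_j\le N^2,\ T_j<S_j+\ell\}\big]\to0.\tag{15}$$

For $E'=0$ the event is empty. Otherwise, suppose its probability is at least $q>0$ along a subsequence. Then, for some $s$, the event $\mathcal E=\mathcal G_j\cap\{S_j=s,\ T_j\le s+\ell\}$ has probability at least $q/N^2$. Lemma 5(a), with $n=s+\ell$, gives

$$-\ln P_{e,j}\le\ell(D^*+\theta)+O(\ln N).$$

Hence $E\le E'(1+\theta/D^*)$, which is false for small $\theta$. This proves (15).

Let $S=\min\{\max_jS_j,\ T,\ \lfloor N^2\rfloor\}$. Call a run of the code *complete* if $S=\max_jS_j$. By (6), (15) and Markov's inequality, with probability tending to one the run is complete and $S\le T-\ell$. Since $S\le T$ always,

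$$\mathbb E[S]\le N-\ell+o(N).\tag{16}$$

We also have $\ln|\mathcal M_j|=O(N)$. Indeed, receiver $j$ can declare at most $|\mathcal Y_j|^{2N}$ different messages by time $2N$. For large $N$, it has decoded correctly by then with probability at least $1/3$.

*A fixed length code.* Fix one code of the sequence. Run it $r$ times in succession with independent messages, abandoning each run at its time $S$. The transmitter can do this because it knows the messages and all past outputs.

The transmitter then prepares a record. For each run, the record contains $S$ and a flag indicating completeness. It also contains $(S_1,\dots,S_K)$ if the run is complete, and the messages themselves if it is not. From the record, every receiver can locate the runs and recover all its messages without error. The expected length of the record per run, in nats, is

$$\Lambda=O(\ln N)+o(1)\sum_j\ln|\mathcal M_j|=o(N).$$

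Reserve $\lceil r(\mathbb E[S]+1)\rceil$ channel uses for the runs, and $r(\Lambda+1)$ nats for the record. By the law of large numbers, the probability of an overflow vanishes as $r\to\infty$. By (F3), the record can be sent reliably to all receivers by time division, using $\sum_j2/C_j$ channel uses per nat.

These are fixed length feedback codes with vanishing error probability. By (16),

$$\gamma\big(\ln|\mathcal M_1|,\dots,\ln|\mathcal M_K|\big)\le N-\ell+o(N).$$

Dividing by $N$ and passing to the limit gives $\gamma(\mathbf R)\le1-E'/D^*$. Let $E'\to E$. ∎

### H. Proofs of Theorems 1, 2 and 3

Theorem 1 follows from Lemmas 3 and 6(a). The maximum is attained, and $E(\mathbf R)$ is concave, by Lemma 1(c). Theorem 2 follows from Lemmas 3, 4 and 6(b).

The upper bound in Theorem 3 is Lemma 7. The lower bound is trivial if $\gamma(\mathbf R)=1$. Otherwise, choose $\gamma'\in(\gamma(\mathbf R),1)$. Since $\mathbf R/\gamma'\in\mathcal C$, there are feedback codes of length $\lfloor\gamma'n\rfloor$ with vanishing error probabilities and $\ln|\mathcal M_j|\ge nR_j-o(n)$. Use such a code as block 0, with $b_j=0$ for all $j$.

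Append $B$ blocks of length $\lfloor(1-\gamma')n/B\rfloor$. Each carries a known word drawn from the distribution attaining $D_*$, and this word is every receiver's reference. For a suitable choice of the words, we obtain a monitored sequence with $d_{j,b}\ge D_*$. Apply Lemma 2, and let $B\to\infty$ and $\gamma'\to\gamma(\mathbf R)$.

If the marginal channels are equal, a point mass $P_X$ gives $D_*=D^*=D_1$. ∎

### I. Proof of Corollary 1

The function $g_j$ is concave and increasing on $[0,1/2]$, with $g_j(0)=0$, $g_j(1/2)=C_j$ and $g_j'(0)=D_j$.

For a pair $(A,X)$, let $\alpha$ be the smaller of the two conditional probabilities of $X$ given $A$. Direct calculation gives

$$I(X;Y_j|A)=\mathbb E[g_j(\alpha)],\qquad J_j(X|A)=\mathbb E\big[(1-\alpha)D_j-g_j(\alpha)\big].\tag{17}$$

In particular, $J_j(X|X)=D_j$. In phase 2, with $A=U_2$, we also have

$$I(U_2;Y_2|U_3)\le I(U_2;Y_2)\le C_2-\mathbb E[g_2(\alpha)].$$

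Wyner and Ziv [20] proved that $v\mapsto h(h^{-1}(v)*p)$ is convex for every $p$, where $h^{-1}$ takes values in $[0,1/2]$. Hence $F=g_2\circ g_1^{-1}$ is convex. The function $g_1^{-1}$ is convex as well.

In phases 2 and 1, replace $\alpha$ by the constant that has the same mean value of $g_1$. By Jensen's inequality, none of the bounds decreases. Call the two constants $a$ and $b$. The resulting values are attained as follows. In phase 2, let $U_3$ be constant, let $U_2$ be a uniform bit, and let $X$ be $U_2$ flipped with probability $a$. In phase 1, let $U_2$ be constant and $\mathbb P[X=1]=b$. Theorem 1 now gives (5).

For the strict inequality, put $\kappa=D_2/(D_1C_2)$. Convexity gives $F(r)\ge F'(0)r=(D_2/D_1)r$. Thus $R_2+(D_2/D_1)R_1\le C_2$ on $\mathcal C$, and

$$\gamma(R_1,R_2)\ge R_2/C_2+\kappa R_1=\gamma(0,R_2)+\kappa R_1 .$$

Since $\gamma$ is convex, for $0<\delta\le R_1$ we obtain

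$$\gamma(R_1-\delta,R_2)\le\gamma(\mathbf R)-\kappa\delta.\tag{18}$$

Equation (17) with $\alpha=1/2$ shows that $D_2/2-C_2$ is a positive divergence, so $D_2>2C_2$. Therefore

$$\lim_{b\to0}\frac{bD_2+g_2(b)}{g_1(b)}=\frac{2D_2}{D_1}<\kappa D_2 .$$

Fix $b>0$ for which this ratio is less than $\kappa D_2$. Take

$$\eta_2=\gamma(\mathbf R)-\kappa\delta,\qquad\eta_1=\delta/g_1(b),\qquad\eta_0=1-\eta_1-\eta_2 .$$

For small $\delta$ this is a probability vector, and by (18) it meets the rate constraints for some $a$. The second term of the minimum in (5) equals

$$D_2\big(1-\gamma(\mathbf R)\big)+\delta\Big[\kappa D_2-\frac{bD_2+g_2(b)}{g_1(b)}\Big]>D_2\big(1-\gamma(\mathbf R)\big).$$

The first term tends to $D_1(1-\gamma(\mathbf R))$ as $\delta\to0$. Since $D_1>D_2$, it also exceeds $D_2(1-\gamma(\mathbf R))$ for small $\delta$. ∎

## References

[1] M. V. Burnashev, "Data transmission over a discrete channel with feedback. Random transmission time," *Probl. Peredachi Inf.*, vol. 12, no. 4, 1976.

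[2] H. Yamamoto and K. Itoh, "Asymptotic performance of a modified Schalkwijk–Barron scheme for channels with noiseless feedback," *IEEE Trans. Inf. Theory*, vol. 25, no. 6, 1979.

[3] T. M. Cover, "Broadcast channels," *IEEE Trans. Inf. Theory*, vol. 18, no. 1, 1972.

[4] P. P. Bergmans, "Random coding theorem for broadcast channels with degraded components," *IEEE Trans. Inf. Theory*, vol. 19, no. 2, 1973.

[5] R. G. Gallager, "Capacity and coding for degraded broadcast channels," *Probl. Peredachi Inf.*, vol. 10, no. 3, 1974.

[6] A. El Gamal, "The feedback capacity of degraded broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, 1978.

[7] O. Shayevitz and M. Wigger, "On the capacity of the discrete memoryless broadcast channel with feedback," arXiv:1012.6012.

[8] L. V. Truong and V. Y. F. Tan, "On the reliability function of the common-message broadcast channel with variable-length feedback," arXiv:1701.01530.

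[9] S. Musy, "Variable length codes for degraded broadcast channels," in *Proc. IEEE ISIT*, 2007.

[10] D. Cao and V. Y. F. Tan, "Exact error and erasure exponents for the asymmetric broadcast channel," arXiv:1801.05112.

[11] M. Heidari, A. Anastasopoulos and S. S. Pradhan, "On the reliability function of discrete memoryless multiple-access channel with feedback," arXiv:1801.07777 and arXiv:2306.06796.

[12] B. D. Kudryashov, "On message transmission over a discrete channel with noiseless feedback," *Probl. Peredachi Inf.*, vol. 15, no. 1, 1979.

[13] B. Nakiboğlu, S. K. Gorantla, L. Zheng and T. P. Coleman, "Bit-wise unequal error protection for variable length block codes with feedback," arXiv:1101.1934.

[14] P. Berlin, B. Nakiboğlu, B. Rimoldi and E. Telatar, "A simple converse of Burnashev's reliability function," *IEEE Trans. Inf. Theory*, vol. 55, no. 7, 2009.

[15] W. Gu and M. Effros, "A strong converse for a collection of network source coding problems," in *Proc. IEEE ISIT*, 2009.

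[16] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," arXiv:1805.04625.

[17] M. Hamad, M. Wigger and M. Sarkiss, "Strong converses using typical changes of measures and asymptotic Markov chains," arXiv:2301.06289.

[18] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, no. 5, 1979.

[19] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[20] A. D. Wyner and J. Ziv, "A theorem on the entropy of certain binary sequences and applications: Part I," *IEEE Trans. Inf. Theory*, vol. 19, no. 6, 1973.
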